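\documentclass[twoside,leqno,twocolumn]{article}
\usepackage[margin=0.9in]{geometry}
\usepackage{amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{An Elementary Proof of a Bicriteria Existence Theorem for Scheduling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

A schedule with small {\em makespan} can have large {\em average completion time}, and vice versa. Aslam, Rasala, Stein and Young \cite{ARSY} bounded how much of one must be given up for the other. This note derives their theorem from two counting inequalities.

An instance has $n$ jobs with weights $w_j \geq 0$. If a schedule finishes each job $j$ at time $C_j \geq 0$, its makespan is $\max_j C_j$. Its average completion time, or {\em cost} for short, is $\sum_j w_jC_j$. Fix a schedule $M$ of minimum makespan $L$, and a schedule $S^*$ of minimum cost $A = \sum_j w_jC_j^*$. An {\em $(a,b)$-schedule} has makespan at most $aL$ and cost at most $bA$.

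As in \cite{ARSY,SW}, a {\em scheduling problem} is one in which two operations preserve validity. {\em Truncation} at time $t$ deletes from a schedule the jobs that finish after $t$. {\em Composition} starts a second schedule at the end of a first, omitting from the second the jobs that are in the first. Nothing else about the machines or the jobs is used.

Stein and Wein \cite{SW} introduced the construction used here: truncate $S^*$ at a {\em breakpoint} and finish the remaining jobs by a minimum makespan schedule. With one breakpoint they obtained a $(1+\rho,1+1/\rho)$-schedule. By comparing several, they reached $(2,1.735)$, $(1.785,2)$ and $(1.88,1.88)$. Aslam et al.\ improved $1+1/\rho$ to $e^\rho/(e^\rho-1)$. They express the worst case as an infinite-dimensional linear program and state primal and dual solutions, leaving out the verification. Rasala \cite{R} and Rasala, Stein, Torng and Uthaisombut \cite{RSTU} treat further pairs of objectives and give lower bounds.

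The idea of the present proof is to watch $S^*$ accumulate its cost over time, and to track the gap between the cost of the best breakpoint and the amount accumulated so far. While this gap is large, much weight must be unfinished, since otherwise breaking now would be better than the best. But unfinished weight is the rate at which cost accumulates, so the gap shrinks geometrically. This pattern of reasoning is borrowed from the $1-1/e$ analysis of the greedy algorithm for submodular maximization \cite{NWF}.

Here are the details. For $\alpha \geq 0$, let $S_\alpha$ be the result of truncating $S^*$ at time $\alpha L$ and composing with $M$. Define
\[
P(\alpha) = \sum_j w_j \min(C_j^*,\alpha L), \quad
W(\alpha) = \!\!\sum_{j:\,C_j^* > \alpha L}\!\! w_j .
\]
These are the cost that $S^*$ has accumulated by time $\alpha L$ and the weight it has yet to finish. Note that $P(0)=0$ and $P(\alpha) \leq A$.

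In $S_\alpha$, a job with $C_j^* \leq \alpha L$ finishes at $C_j^*$, and every other job finishes by $\alpha L + L$. So $S_\alpha$ has makespan at most $(1+\alpha)L$, and
\begin{equation}\label{eq:break}
\mathrm{cost}(S_\alpha) \leq P(\alpha) + L\,W(\alpha).
\end{equation}
Next, for $0 \leq \eps \leq \alpha$, a job with $C_j^* > \alpha L$ contributes $w_j \eps L$ to $P(\alpha)-P(\alpha-\eps)$, and no job contributes a negative amount. So
\begin{equation}\label{eq:wait}
P(\alpha)-P(\alpha-\eps) \geq \eps L\,W(\alpha).
\end{equation}

\begin{theorem}[Aslam et al.\ \cite{ARSY}]\label{thm:main}
For every $\rho>0$, every instance of a scheduling problem has a $(1+\rho,\,e^\rho/(e^\rho-1))$-schedule.
\end{theorem}

\begin{proof}
Among the schedules $S_\alpha$ with $0 \leq \alpha \leq \rho$, of which at most $n+1$ are distinct, take one of least cost $B$. Its makespan is at most $(1+\rho)L$. Let $N$ be a positive integer and $\eps=\rho/N$. For $\alpha=\eps,2\eps,\ldots,\rho$, inequality (\ref{eq:wait}) and then (\ref{eq:break}) give
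\begin{align*}
B-P(\alpha-\eps) &\geq B-P(\alpha)+\eps L\,W(\alpha)\\
&\geq (1+\eps)\bigl(B-P(\alpha)\bigr).
\end{align*}
Chaining these $N$ inequalities, with $P(0)=0$ and $P(\rho)\leq A$, we get
\begin{equation}\label{eq:chain}
B \geq (1+\rho/N)^N\,(B-A).
\end{equation}
Letting $N \to \infty$ gives $B \geq e^\rho(B-A)$, that is, $B \leq A\,e^\rho/(e^\rho-1)$.
\end{proof}

The statement in \cite{ARSY} is for $\rho \in [0,1]$. At $\rho=0$ the bound on cost is infinite and $M$ suffices, so the whole range is covered.

The shortest earlier proof we know is the one obtained by verifying the dual solution of \cite{ARSY}. (We have not had access to the full texts of \cite{R,RSTU}.) There one must be given the density $e^\alpha/(e^\rho-1)$ on $[0,\rho]$ and draw the breakpoint from it. One then integrates by parts to bound each job's expected completion time, in the two cases $C_j^* \leq \rho L$ and $C_j^* > \rho L$, and averages. The proof above uses no density, integral, probability or duality. Nothing has to be guessed, not even the constant, which comes out of the last line. The two proofs are related: unrolling (\ref{eq:chain}) weights the breakpoints geometrically, and these weights tend to the dual density. The recurrence makes it unnecessary to find or check them.

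Taking $\rho=1$, $\ln 2$ and $0.807$ gives the following.

\begin{corollary}
Every instance of a scheduling problem has schedules with guarantees $(2,1.582)$, $(1.694,2)$ and $(1.807,1.807)$.
\end{corollary}

The balanced value is $1.8064\ldots$, which appears as $1.806$ in \cite{ARSY} and is rounded up here.

The proof also measures what finitely many breakpoints achieve. The derivation of (\ref{eq:chain}) uses only $\alpha=\rho/N,2\rho/N,\ldots,\rho$, so the best of these is a $(1+\rho,\,q/(q-1))$-schedule with $q=(1+\rho/N)^N$. For $N=1$ this is the single-breakpoint bound of Stein and Wein. For $N=3$ and $\rho=1$, $0.78$ and $0.871$ it gives $(2,1.730)$, $(1.78,2)$ and $(1.871,1.871)$, each better than the corresponding refined bound in \cite{SW}.

The optimality of $M$ and $S^*$ was never used. Starting instead from an $a$-approximation for makespan and a $b$-approximation for cost, and trying the at most $n+1$ candidates, one finds an $(a(1+\rho),\,b\,e^\rho/(e^\rho-1))$-schedule. This is the form needed for the parallel machine algorithms in \cite{ARSY}.

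Finally, the job-by-job guarantee of the dual proof can be recovered. With $M$ and $S^*$ held fixed, the argument works for every nonnegative weight vector. The minimax theorem for finite games therefore gives a single distribution over the $S_\alpha$, $0 \leq \alpha \leq \rho$, under which each job $j$ has expected completion time at most $C_j^*\,e^\rho/(e^\rho-1)$.

\end{document}
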